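\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{\mathcal{H}om}
\DeclareMathOperator{\End}{\mathcal{E}nd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Positivity of the cotangent sheaf of log canonical Calabi--Yau varieties}
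\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a projective log canonical variety with numerically trivial canonical class. We prove that its reflexive cotangent sheaf is pseudoeffective if and only if a quasi-\'etale cover of $X$ carries a non-zero reflexive $1$-form, although the Beauville--Bogomolov decomposition fails for these varieties. The proof rests on a characterisation of the pseudoeffective sheaves of maximal slope zero on an arbitrary normal projective variety, with no stability assumption.
\end{abstract}

\section{Introduction}

A complex projective klt variety with numerically trivial canonical class has a quasi-\'etale cover which is a product of abelian, Calabi--Yau and symplectic factors \cite{Dru,GGK,HP}. Positivity detects the abelian factor: it is present exactly when the cotangent sheaf is pseudoeffective. This was proved by H\"oring and Peternell \cite{HP} for varieties that are smooth in codimension two, and by Gachet \cite{Gac} for all klt varieties. Both proofs decompose the variety, and then use the stability of the symmetric powers of the cotangent sheaf of each non-abelian factor.

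Degenerations lead to log canonical (lc) singularities, and there this approach breaks down. The decomposition theorem is false, and the tangent sheaf need not be polystable \cite{BFPT}. We show that the positivity statement holds nevertheless.

\begin{theorem}\label{main}
Let $X$ be a normal projective lc variety with $K_X\equiv0$. The following are equivalent:
\begin{enumerate}
\item $\Omega_X^{[1]}$ is pseudoeffective;
\item $H^0(X,S^{[m]}\Omega^{[1]}_X)\ne0$ for some $m\ge1$;
\item $H^0(X',\Omega^{[1]}_{X'})\neq0$ for some finite quasi-\'etale cover $X'\to X$.
\end{enumerate}
\end{theorem}

The tangent and cotangent sheaves no longer behave alike. Section \ref{sec:example} describes a threefold whose tangent sheaf is pseudoeffective and whose cotangent sheaf is not. Part of the holonomy classification of \cite{GGK} does survive.

\begin{theorem}\label{holonomy}
Let $X$ be as above, and suppose that the conditions of Theorem \ref{main} fail. Then, after a quasi-\'etale cover, every stable quotient of slope zero of $\T_X$ has algebraic holonomy $\mathrm{SL}$ or $\mathrm{Sp}$, in its standard representation.
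\end{theorem}

The flatness criteria of \cite{HP,Gac} concern stable sheaves with stable symmetric powers. Langer \cite{Lan} recently showed that stability of the second symmetric power is enough. Other criteria, such as \cite{CDM}, use a much stronger notion of pseudoeffectivity. We need to allow non-split extensions, and singularities that are not quotient singularities in codimension two. A reflexive sheaf is called \emph{unitary flat} if its restriction to $X_{\rm reg}$ comes from a unitary representation of $\pi_1(X_{\rm reg})$.

\begin{theorem}\label{criterion}
Let $X$ be a normal projective variety, $H$ an ample divisor, and $\E$ a reflexive sheaf with $\mu_{H,\max}(\E)\le0$. Then $\E$ is pseudoeffective if and only if there is a reflexive sheaf $\lambda$ of rank one and degree zero such that $(S^{[m]}\E\otimes\lambda)^{**}$ contains a non-zero unitary flat subsheaf for infinitely many $m$.
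\end{theorem}

Here is the plan of the proofs. In Section \ref{sec:basics} we attach to semistable sheaves of slope zero a \emph{weight}, which measures how far their stable factors are from being flat. In Section \ref{sec:weights} we show that all symmetric powers of a pseudoeffective such sheaf contain subsheaves of slope zero and bounded weight. They are direct images of multiplier ideals, a device used by Cao and H\"oring \cite{CH} for extensions of trivial bundles. Section \ref{sec:criterion} deduces Theorem \ref{criterion}, by the determinant argument of \cite{DPS,LP}, and an algebraicity criterion for foliations.

In Section \ref{sec:main} we assume that no cover of $X$ has a $1$-form. If $\Omega^{[1]}_X$ is pseudoeffective, Theorem \ref{criterion} produces symmetric differentials. Their kernel is a foliation. Using algebraic leaves and the lc hypothesis, we show that they define a geometric structure transverse to this foliation. This structure is rigid and locally homogeneous, and its Killing fields give a $1$-form on a cover, a contradiction.

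Neither Ricci-flat metrics nor the decomposition theorem are used. We do not obtain a full structure theorem for lc varieties: Theorem \ref{holonomy} describes the stable quotients of $\T_X$, and not all of its Jordan--H\"older factors.

\section{Notation and basic facts}\label{sec:basics}

We work over $\C$. Throughout, $X$ is normal projective of dimension $n$, and $H$ is very ample. An open set is \emph{big} if its complement has codimension at least two. All tensor operations on reflexive sheaves are reflexivized, and $\E(k)=\E\otimes\O_X(kH)$. As in \cite{HP}, $\E$ is \emph{pseudoeffective} if for every $c>0$ there are integers $j>ck>0$ with $H^0(X,S^{[j]}\E(k))\ne0$. We use Nadel vanishing, generic restriction and subadditivity for multiplier ideals as in \cite[Chap.~9]{Laz}.

\subsection{Semistability and holonomy}

Let $\Cat$ be the category of $H$-semistable reflexive sheaves of slope zero. Its morphisms have constant rank on a big open set, so it is abelian, cokernels being reflexivized. It is closed under extensions. By restriction to curves \cite{Fle}, it is closed under duals and tensor products.

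Fix $\E\in\Cat$, and let $\langle\E\rangle$ be the category of subquotients of tensor constructions on $\E$. Tannaka duality \cite{DM} gives a linear algebraic group $G$, and a principal $G$-bundle on a big open set $X_0\subset X_{\rm reg}$, such that taking associated bundles identifies $\mathrm{Rep}(G)$ with $\langle\E\rangle$. We call $G$ the \emph{holonomy group} of $\E$, and view it as acting on the fibres at any chosen point of $X_0$. For polystable sheaves this is the group of \cite{BK}; in general it is not reductive. A quasi-\'etale pullback replaces $G$ by a subgroup of finite index. In particular, the holonomy becomes connected on the cover defined by $G/G^\circ$.

We replace $H$ by a multiple, so that $\E$ is semistable on a general complete intersection curve. The same then holds for all objects of $\langle\E\rangle$.

\begin{lemma}\label{count}
If $\G$ is a subsheaf of some $\V\in\langle\E\rangle$, then for $k\ge0$
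\[h^0(X,\G(k))\le \rk\G\cdot H^n\cdot\binom{k+n}{n}.\]
\end{lemma}

\begin{proof}
Let $Y$ be $X$ or a general linear section of positive dimension, and $Y'$ a general hyperplane section of $Y$. Semistability on curves gives $H^0(Y,\V(-1))=0$. Hence $h^0(Y,\G(k))\le\sum_{l=0}^kh^0(Y',\G(l))$. Iterate down to a set of $H^n$ points.
\end{proof}

\subsection{Hermite--Einstein metrics}

Let $\gr\E$ be the sum of the Jordan--H\"older factors of $\E$ in $\Cat$, and put $\W=\gr\E\oplus(\gr\E)^*$. The holonomy group of $\W$ is the quotient $\bar G$ of $G$ by its unipotent radical. Every stable object of $\langle\E\rangle$ is a summand of a tensor power of $\W$.

Give $X_{\rm reg}$ the Fubini--Study metric. We use Chen's Donaldson--Uhlenbeck--Yau theorem \cite{Che}: \emph{a stable reflexive sheaf on $X$ has a Hermite--Einstein metric over its locally free locus in $X_{\rm reg}$, for which its local sections are locally bounded on $X$.} This gives metrics on $\W$ and its tensor powers.

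\begin{lemma}\label{bochner}
Let $\V$ be a tensor power of $\W$, and $s\in H^0(X,\V(k))$. Then
\[\sup|s|+\|\nabla s\|_{L^2}\le C_k\|s\|_{L^2}<\infty,\]
with $C_k$ independent of $\V$. If $k=0$, then $s$ is parallel.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance in projective space to $Z=X\setminus X_0$. A power of the ideal of $Z$ multiplies $s$ into the image of the unreflexivized tensor power. So $|s|=O(\delta^{-c})$ for some $c$. By the Bochner formula, $u=1+\log(1+|s|^2)$ satisfies $\Delta u\ge-C$.

Since $Z$ has complex codimension at least two, $\{\delta<t\}$ has volume $O(t^4)$. Hence there are cutoff functions $\chi_t\to1$ on $X_0$ with $\int u^p|\nabla\chi_t|^2\to0$ for all $p$. The Sobolev inequality holds on $X_{\rm reg}$ \cite{LT}, so Moser iteration shows that $u$ is bounded.

We may now integrate $\frac12\Delta|s|^2=|\nabla s|^2-c'k|s|^2$, where $c'$ depends only on $n$. This gives the assertions on $\nabla s$. Moser iteration for $|s|$ bounds its supremum.
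\end{proof}

Conversely, parallel tensors are holomorphic on $X_0$, hence algebraic by reflexivity and GAGA. So if $K$ is the closure of the holonomy of the Chern connection of $\W$, then $K$ and $\bar G$ have the same invariants, and $\bar G=K_\C$. Let $N\subset K$ be the restricted holonomy group. It is connected and normal.

\begin{lemma}\label{closed}
The group $N$ is compact.
\end{lemma}

\begin{proof}
Each character $\chi$ of $K^\circ$ defines a hermitian line bundle $L_\chi$ on the finite \'etale cover $X_0'\to X_0$ given by $K/K^\circ$. Since $\mathrm{Lie}(N)$ is an ideal, it suffices to show that the real characters vanishing on it form a rational subspace. They are those with zero curvature, so they lie in the kernel of $\chi\mapsto c_1(L_\chi)\in H^2(X'_0,\R)$. This kernel is rational.

Conversely, let $\chi$ be an integral character in the kernel. A power of $L_\chi$ extends to a numerically trivial line bundle on a smooth compactification of $X_0'$. Thus $L_\chi$ has a flat metric. It differs from the given metric by $e^u$, where $u$ is harmonic and $O(1+|\log\delta|)$. The maximum of $u$ on the fibres of $X_0'\to X_0$ is subharmonic, hence constant by the cutoff argument above. So $u$ attains its maximum and is constant. Therefore $L_\chi$ has zero curvature.
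\end{proof}

\subsection{Weights}

Embed $\bar G$ in $G$ as a Levi subgroup, and fix an invariant norm on $\mathrm{Lie}(K)$. The \emph{weight} $w(\V)$ of $\V\in\langle\E\rangle$ is the largest norm of a weight of $N$ in the corresponding representation. It is the maximum of the weights of the Jordan--H\"older factors of $\V$. A polystable object of weight zero is unitary flat.

A \emph{test subgroup} is a one-parameter subgroup $\tau$ of $G$ which is conjugate into $N_\C$. It has a norm $|\tau|$, and its weights on $\V$ have absolute value at most $|\tau|\,w(\V)$.

\section{Twisted sections have small weight}\label{sec:weights}

We keep $\E\in\Cat$ and write $r=\rk\E$.

\subsection{Stable sheaves}

\begin{proposition}\label{linear}
There is a constant $C$ with the following property. If $\V\in\langle\E\rangle$ is stable, $k\geq1$ and $H^0(X,\V(k))\ne0$, then $w(\V)\le Ck$.
\end{proposition}

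\begin{proof}
\emph{Step 1: the weight is bounded when $k$ is fixed.} Take a section $s$ with $\|s\|_{L^2}=1$. By Lemma \ref{bochner}, half of its mass lies in a fixed compact subset of $X_0$. So it has mass at least $c>0$ on one of finitely many fixed balls.

The Hermite--Einstein metric is real analytic, by elliptic regularity. Hence its infinitesimal, local and restricted holonomy groups agree \cite[Thm.~II.10.8]{KN}. Over a slightly larger ball, the holonomy bundle $Q$ is thus a principal $N$-bundle whose tangent bundle is generated by horizontal vector fields and their iterated brackets.

Trivialize $\O(k)$ there and cut $s$ off. We obtain a compactly supported, vector-valued, $N$-equivariant function $f$ on $Q$. Its $L^2$ norm is bounded above and below, and its horizontal derivatives are bounded in $L^2$. H\"ormander's subelliptic estimate \cite{Hor}, applied to each component, bounds $\|f\|_{H^\eps}$ for a fixed $\eps>0$. As $N$ is normal and $\V$ is irreducible, the Casimir operator of $N$ acts on $f$ by a scalar $\Lambda$. Then $\Lambda^{\eps/2}\|f\|_{L^2}\le C\|f\|_{H^\eps}$. This bounds $\Lambda$, hence $w(\V)$.

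\emph{Step 2: linear growth.} Let $B$ be a Borel subgroup of $\bar G^\circ$. Let $Y_0\to X_0$ be the associated $\bar G/B$-bundle, and $Y$ a smooth projective compactification of $Y_0$. Characters $\mu$ of $B$ give line bundles $L_\mu$ on $Y_0$, which we extend to $Y$ additively in $\mu$. By Borel--Weil, $L_\mu(k)$ has a non-zero section on $Y_0$, for an extreme weight $\mu$ of $\V$.

Choose a character $\mu'$ at bounded distance from $\mu/k$. Up to an integral divisor supported on $Y\setminus Y_0$, the class of $L_{\mu'}$ is the sum of an effective $\Q$-divisor and a bounded class. By Nadel vanishing and Castelnuovo--Mumford regularity, $L_{\mu'}\otimes A$ has a non-zero section on $Y_0$, for a fixed ample $A$. Fix a character $\rho$ and an integer $a$ such that $A|_{Y_0}$ embeds in $L_\rho(a)$. Pushing forward to $X_0$, we find a stable object with extreme weight $\mu'+\rho$ whose twist by $\O(a)$ has a section. By Step 1, the restriction of $\mu'+\rho$ to a maximal torus of $N$ is bounded. So is that of $\mu/k$.
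\end{proof}

\subsection{Direct images of multiplier ideals}

Let $\pi:\P(\E|_{X_0})\to X_0$ be the projection and $\zeta$ the tautological class.

\begin{lemma}\label{direct}
There is an integer $a\ge1$ with the following property. Let $m\geq1$, and let
\[D\sim_\Q m\zeta+\eps\pi^*H,\qquad 0\le\eps<\eps_m:=(H^n\cdot\rk S^{[m]}\E)^{-1},\]
be an effective $\Q$-divisor. Let $F_D\subset S^{[m]}\E$ be the saturation of $\pi_*(\O(m\zeta)\otimes\J(D))$. Then:
\begin{enumerate}
\item for general $x$, the fibre $F_{D,x}$ generates $\O(m)\otimes\J(D_x)$ on $\P(\E_x)$; in particular $F_D\ne0$;
\item $F_D(a)$ is generically generated by global sections;
\item $F_D$ has slope zero, so it is an object of $\langle\E\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Nadel vanishing on $\P^{r-1}$, the sheaf $\O(m)\otimes\J(D_x)$ is $0$-regular.

(2) Extend $\pi$ and $\zeta$ to a resolution $P$ of the main component of $\P(\E)$. Fix $b$ such that $\zeta+b\pi^*H$ is nef and big. Extend $D$ to an effective $\Q$-divisor $D_P\sim_\Q m\zeta+\eps\pi^*H+\Lambda$, where $\Lambda$ is integral and lies over $X\setminus X_0$. Put
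\[L=K_P+(m+r)\zeta+\Lambda+(rb+1)\pi^*H.\]
By Nadel vanishing, $\pi_*(\O(L)\otimes\J(D_P))(n)$ is $0$-regular, hence globally generated. Over $X_0$ it is a subsheaf of full rank of $F_D\otimes\det\E\otimes\omega_X(rb+1+n)$. It remains to embed $\det\E\otimes\omega_X$ in a fixed power of $\O(H)$.

(3) We use Viehweg's fibre product trick. Let $\Gamma\subset X_0$ be a general complete intersection curve. Let $p:Y\to\Gamma$ be the $s$-fold fibre power of $\P(\E|_\Gamma)$, and $\zeta_s,D_s$ the sums of the pullbacks of $\zeta,D$. The sheaf
\[F_s=p_*(\O(m\zeta_s)\otimes\J(D_s))\]
is a subsheaf of full rank of $(F_D|_\Gamma)^{\otimes s}$. The class $-K_{Y/\Gamma}\equiv r\zeta_s$ is nef and relatively ample. So Nadel vanishing gives $H^1(\Gamma,F_s\otimes K_\Gamma\otimes M)=0$ whenever $\deg M>s\eps H^n$. Hence a twist of $F_s$ of degree $s\eps H^n+O(1)$ is globally generated. Letting $s\to\infty$ gives
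\[\deg F_D|_\Gamma\ge-\eps H^n\rk F_D>-1.\]
This degree is an integer, and it is non-positive by semistability.
\end{proof}

Assertion (2) directly controls only the quotients of $F_D$. Multiplication in the symmetric algebra lets us control all of its factors.

\begin{proposition}\label{bounded}
There is a constant $C_0$, independent of $m$ and $D$, such that $w(F_D)\le C_0$.
\end{proposition}

\begin{proof}
Let $R_k$ be the image of $F_D^{\otimes k}$ in $S^{[mk]}\E$. Fix $b$ with $(b/(a+b))^n>1-4^{-r}$. As $R_k(ak)$ is generically generated,
\[h^0\bigl(R_k((a+b)k)\bigr)\ge\rk R_k\cdot h^0(\O_X(bk)).\]
Bound the left-hand side by the sum over the Jordan--H\"older factors of $R_k$. By Proposition \ref{linear}, only factors of weight at most $C(a+b)k$ contribute. By Lemma \ref{count}, for large $k$ these factors make up a proportion greater than $1-4^{-r}$ of the rank of $R_k$.

Let $f\in F_{D,x}$ be a weight vector whose weight has norm $w=w(F_D)$. All weights of $f^{3k}R_{k,x}\subset R_{4k,x}$ have norm at least $2kw$. The domain $\bigoplus_kR_{k,x}$ has a Hilbert polynomial of degree at most $r-1$. So this subspace makes up a proportion at least $4^{1-r}-o(1)$ of $R_{4k,x}$. Comparing the two proportions gives $2kw\le4C(a+b)k$.
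\end{proof}

\begin{corollary}\label{sublinear}
Let $x\in X$ be very general. For every $\eta>0$ there is $c\geq1$ with the following property. If $k\ge1$, $j\ge ck$ and $f\in H^0(X,S^{[j]}\E(k))$, then for every test subgroup $\tau$, all $\tau$-weights occurring in $f(x)$ have absolute value at most $\eta|\tau|j$.
\end{corollary}

\begin{proof}
It suffices to treat a basis of each space of sections. We may thus fix $f$ and take $x$ general. Choose $m\ge C_0/\eta$ and $c>m/\eps_m$. Lemma \ref{direct} applies to $D=\frac mj\operatorname{div}f$. By subadditivity, the ideal $\J(jD_x)$ defined by $f(x)^m$ is contained in $\J(D_x)^j$.

Write $\deg_\tau g$ for the largest $\tau$-weight occurring in a polynomial $g$. Then $-\deg_\tau$ defines a valuation on the function field of $\P(\E_x)$. Near its centre, Lemma \ref{direct}(1) gives $f(x)^m=\sum g_ih_i$, where the $g_i$ are regular and the $h_i$ are products of $j$ elements of $F_{D,x}$. Hence $m\deg_\tau f(x)\le jC_0|\tau|$. Apply this to $\tau$ and to $\tau^{-1}$.
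\end{proof}

\section{Proof of Theorem \ref{criterion}, and algebraic leaves}\label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $\Phi\ne0$ is unitary flat, then $\Phi\otimes\omega_X(n+1)$ has a non-zero section, by the $L^2$ estimates for $\bar\partial$ on $X_{\rm reg}$. The twist does not depend on $\Phi$, so the condition is sufficient.

Assume that $\E$ is pseudoeffective. Let $\E_0$ be its largest subsheaf of slope zero, possibly zero, and $\mathcal Q=\E/\E_0$. A non-zero section of $S^{[j]}\E(k)$ induces one of $S^{[j-l]}\E_0\otimes S^{[l]}\mathcal Q(k)$ for some $l$. Since $\mu_{\max}(\mathcal Q)<0$, we have $l=O(k)$. Embedding $\mathcal Q$ in a sum of powers of $\O(H)$, we see that $\E_0$ is non-zero and pseudoeffective. So we may assume $\E\in\Cat$.

For every $m$, a divisor $D$ as in Lemma \ref{direct} exists. By Proposition \ref{bounded}, $S^{[m]}\E$ has a stable subobject $\V_m$ of weight at most $C_0$. The compact connected group $N$ has only finitely many irreducible representations of weight at most $C_0$. Choose a representation of $K$ containing all their duals, and let $\mathcal M$ be the associated sheaf. The $N$-invariants of $\V_m\otimes\mathcal M$ form a non-zero unitary flat subsheaf $\Phi_m\subset S^{[m]}\E\otimes\mathcal M$.

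We now replace $\mathcal M$ by a sheaf of rank one. On $\P(\E|_{X_0})$ we have non-zero maps
\[\pi^*\Phi_m\otimes\O(-m\zeta)\to\pi^*\mathcal M.\]
The saturation of the sum of their images for $m\ge m_0$ is independent of $m_0\gg0$. Let $s$ be its rank, and write its determinant as $\O(-e\zeta)\otimes\pi^*\lambda$. There are arbitrarily large $m_1,\dots,m_s$ for which the exterior product gives a non-zero map
\[\Phi_{m_1}\otimes\dots\otimes\Phi_{m_s}\longrightarrow S^{[m_1+\dots+m_s-e]}\E\otimes\lambda.\]
So $\deg\lambda\ge0$. The inclusion of the determinant in $\pi^*\bigwedge^s\mathcal M$ gives $e\ge0$ and a non-zero map $\lambda\to S^{[e]}\E\otimes\bigwedge^s\mathcal M$, so $\deg\lambda\le0$. The displayed map is therefore a morphism in $\Cat$. Its image is a summand of its source, hence is unitary flat.
\end{proof}

The algebraicity criteria of \cite{BM,Bos,CP,Dru} apply to foliations whose dual is not pseudoeffective. We need one that allows the dual to have symmetric differentials. The extra input is the classical prolongation property of fundamental forms \cite{GH}.

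\begin{proposition}\label{algebraic}
Let $\G\subset\T_X$ be a foliation on a normal projective variety. Suppose that $\G$ belongs to $\Cat$ and has no non-zero unitary flat quotient in $\Cat$. Then $\G$ is algebraically integrable.
\end{proposition}

\begin{proof}
Take $\E=\G^*$, of rank $r$, and a very general point $x$. Suppose that the leaf through $x$ is not algebraic. Let $A_k=\bigoplus_jA_k^j\subset\mathrm{Sym}\,\E_x$ be the space of lowest order terms at $x$ of the restrictions to the leaf of sections of $\O(k)$. The Zariski closure of the leaf has dimension greater than $r$, so $\dim A_k/k^r\to\infty$.

Let $U^j\subset H^0(\O(k))\otimes\O_X$ be the subsheaf whose fibre at a general point $y$ consists of the sections vanishing to order at least $j$ at $y$ along the leaf. Then $U^j/U^{j+1}\subset S^{[j]}\E(k)$ has fibre $A_k^j$ at $x$. Differentiating a local section of $U^j$ along $v\in\G$ gives a section of $U^{j-1}$, and acts on lowest order terms by $-\partial_v$. So $A_k$ is stable under $\partial_v$ for all $v\in\G_x$.

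Fix an integer $b$. Let $A_k'\subset A_k$ be spanned by the values at $x$ of the global sections of the sheaves $(U^j/U^{j+1})(bk)$. The globally generated sheaf $U^0/\bigcap_jU^j$ has rank $\dim A_k$. Hence
\[\sum_jh^0\bigl((U^j/U^{j+1})(bk)\bigr)\ge\dim A_k\cdot h^0(\O_X(bk)).\]
Lemma \ref{count}, applied to the subsheaves generated by these sections, gives
\begin{equation}\label{dense}
\dim A_k'\ge\Bigl(\bigl(\tfrac b{b+1}\bigr)^n-o(1)\Bigr)\dim A_k.
\end{equation}

Call $v\in\G_x$ \emph{active} if it is an eigenvector of non-zero weight for some test subgroup $\tau$. Let $B_v\subset A_k$ be the graded subspace whose part of degree $j$ consists of the polynomials of degree less than $j/r$ in the direction $v$. We claim that $B_v$ has codimension less than $\frac1r\dim A_k$, if $b$ and then $k$ are large.

Choose coordinates $t_1,\dots,t_r$ on $\G_x$ with $\tau$-weights $w_1,\dots,w_r$, such that $v=\partial/\partial t_1$. Thus $w_1\ne0$. Let $\Sigma'\subset\Sigma\subset\mathbb N^r$ be the sets of lexicographic leading exponents of the homogeneous elements of $A_k'\subset A_k$. The codimension of $B_v$ is the number of $\nu\in\Sigma$ with $\nu_1\ge|\nu|/r$. Fix $\eta>0$, let $c$ be given by Corollary \ref{sublinear}, and divide these exponents into three classes.
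\begin{itemize}
\item Those outside $\Sigma'$ form a small proportion of $\Sigma$ when $b$ is large, by \eqref{dense}.
\item Those with $|\nu|<c(b+1)k$ number $O(k^r)=o(|\Sigma|)$.
\item The others satisfy $|\sum w_i\nu_i|\le\eta|\tau|\,r\nu_1$. As $A_k$ is stable under $\partial_v$, each line parallel to the first axis meets $\Sigma$ in a segment $0\le\nu_1\le\ell$. This segment contains at most $2\eta|\tau|r\ell/|w_1|+1$ such exponents, and none unless $\ell\ge k/r$. So they form a proportion $O(\eta)+o(1)$ of $\Sigma$.
\end{itemize}
This proves the claim.

The active vectors span a $G$-submodule of $\G_x$ whose quotient has weight zero. By hypothesis this quotient vanishes. So there is a basis $v_1,\dots,v_r$ of active vectors, and $\bigcap_iB_{v_i}\ne0$ by the claim. But a non-zero form of degree $j$ in $r$ variables has degree at least $j/r$ in one of them, a contradiction.
\end{proof}

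\section{Proof of Theorems \ref{main} and \ref{holonomy}}\label{sec:main}

In Theorem \ref{main}, (3) implies (2): multiply the conjugates of a $1$-form on a Galois cover. Clearly (2) implies (1). \emph{For the rest of this section, $X$ is lc with $K_X\equiv0$, and (3) fails.} These hypotheses pass to quasi-\'etale covers, and so does (1). Since $K_X$ is torsion \cite{Gon}, we may assume $K_X\sim0$.

\subsection{First reductions}

For a log resolution $W\to X$ with reduced exceptional divisor $D$, we have $K_W+D\sim A$, where $A$ is effective and exceptional. The components of $D$ outside $\operatorname{Supp}A$ are lc places. We use three known results.
\begin{itemize}
\item[(a)] If $(Y,\Delta)$ is a log smooth projective lc pair with $K_Y+\Delta$ pseudoeffective, then all quotients of the tensor powers of its orbifold cotangent sheaf have non-negative degree on movable curve classes \cite{CP}.
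\item[(b)] Reflexive $p$-forms on $X$ extend to sections of $\Omega_W^p(\log D)$ \cite{GKKP}. They are therefore closed \cite{Del}.
\item[(c)] A smooth quasi-projective variety of log Kodaira dimension zero is special \cite{Cam11}. Hence every complex linear representation of its fundamental group has virtually nilpotent image \cite{CDY}.
\end{itemize}

As (3) fails, all finite \'etale covers of $X_{\rm reg}$ have $b_1=0$. By (c), \emph{every linear representation of $\pi_1(X_{\rm reg})$ has finite image}; this deduction also appears in \cite{Irr}. By (a), $\Omega:=\Omega_X^{[1]}$ belongs to $\Cat$. After a cover, its holonomy group $G$ is connected. All unitary flat objects of $\langle\Omega\rangle$ are then trivial.

\begin{lemma}\label{characters}
Every object of $\langle\Omega\rangle$ has trivial determinant. Every subobject of $\T_X$ is a foliation. The sheaf $\Omega$ has no non-zero subobject of weight zero.
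\end{lemma}

\begin{proof}
As $\T_X=\bigwedge^{n-1}\Omega$, the determinant of any object is a ratio of two rank one subobjects of tensor powers of $\Omega$. Let $\lambda$ be such a subobject. By (a), $-c_1(\lambda)$ is the pushforward of a pseudoeffective class on $W$ of degree zero against $H^{n-1}$. In its divisorial Zariski decomposition, the negative part is exceptional, and the positive part vanishes by the Hodge index theorem. So $c_1(\lambda)=0$ in $H^2(X_{\rm reg},\R)$. As in Lemma \ref{closed}, $\lambda$ is unitary flat, hence trivial.

It follows that a subobject of $\T_X$ of corank $q$ is the kernel of a reflexive $q$-form. This form is closed by (b), so the subobject is involutive. Finally, a stable subobject of $\Omega$ of weight zero would be trivial, and would give a $1$-form.
\end{proof}

Thus $G$ has no non-trivial character, and $\bar G=N_\C$ is semisimple.

\subsection{Conormal tensors along algebraic leaves}

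\begin{lemma}\label{logpoles}
A global section $\sigma$ of $\Omega^{\otimes m}$ has at most logarithmic poles along every lc place of $X$.
\end{lemma}

\begin{proof}
Let $\mu:(Y,D_Y)\to X$ be a $\Q$-factorial dlt modification extracting the given place \cite[Sect.~1.4]{Kol}. Let $\Gamma$ be the smallest effective divisor such that $\sigma$ is a section of $\Omega^{[1]}_Y(\log D_Y)^{\otimes m}(\Gamma)$. It is $\mu$-exceptional.

Suppose that $\Gamma\ne0$. Put $e=\dim\mu(\Gamma)$, and let $L$ be very ample on $Y$. By the Hodge index theorem, $\Gamma^2\cdot(\mu^*H)^e\cdot L^{n-2-e}<0$. So $\Gamma$ has a component $E$ such that
\[\Gamma\cdot\gamma<0,\qquad\gamma:=E\cdot(\mu^*H)^e\cdot L^{n-2-e}.\]
The class $\gamma$ is represented by moving curves in $E$ which avoid any given subset of codimension two. By adjunction, $(E,\Delta_E)$ is lc and $K_E+\Delta_E\equiv0$, where $\Delta_E$ is the different. Apply (a) to a log resolution of this pair. It shows that the tensor powers of the orbifold cotangent sheaf $\Omega(E,\Delta_E)$ have no subsheaf of positive degree on $\gamma$.

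In codimension two, $(Y,D_Y)$ is locally a quasi-\'etale quotient of a log smooth pair \cite[Sect.~9]{GKKP}. On these charts, the residue sequence presents $\Omega^{[1]}_Y(\log D_Y)|_E$ as an extension of $\O_E$ by $\Omega(E,\Delta_E)$. By minimality of $\Gamma$, the restriction of $\sigma$ to $E$ is non-zero. Its leading term for the induced filtration is a non-zero map of orbifold sheaves $\O(-\Gamma)|_E\to\Omega(E,\Delta_E)^{\otimes i}$, for some $i\geq0$. This contradicts $\Gamma\cdot\gamma<0$.
\end{proof}

\begin{proposition}\label{bott}
Let $\G\subset\T_X$ be an algebraically integrable subobject, with conormal sheaf $\G^\perp$. Every global section of $(\G^\perp)^{\otimes m}$ is flat for the Bott connection along $\G$.
\end{proposition}

\begin{proof}
Choose $W$ so that $\G$ is induced by a fibration $g:W\to B$ onto a smooth projective variety. By flattening, we may assume that all $g$-exceptional divisors are exceptional over $X$. Let $W_b$ be a general fibre. Near $W_b$, the sheaf $g^*\Omega_B$ is a subbundle of $\Omega_W(\log D)$.

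Write our section in a rational frame pulled back from $B$. By Lemma \ref{logpoles}, its coefficients are rational functions whose restrictions to $W_b$ have poles only along $A|_{W_b}$. We must show that any such function $u$ is constant on $W_b$.

Let $\theta$ generate $\det\G^*$ and $\nu$ generate $\det\G^\perp$, so that $\theta\wedge\nu$ generates $\omega_X$. As $\nu$ is closed, it is the pullback of a rational form on $B$. Hence $\theta|_{W_b}$ is a section of $K_{W_b}+D|_{W_b}$ with divisor $A|_{W_b}$. For some $l$, therefore, $u\theta^l$ restricts to a section of $l(K_{W_b}+D|_{W_b})$.

Take a finite cover $B'\to B$, with $B'$ smooth, such that the normalized base change has reduced fibres in codimension one. Let $g':W'\to B'$ be a log resolution of it which does not modify the general fibre. Let $D'$ be the horizontal part of the preimage of $D$, and $X'$ the normalization of $X$ in the function field of $W'$. At the generic point of every prime divisor of $X'$, the map $g'$ is smooth and $\theta$ generates $K_{W'/B'}$, because $X'\to X$ ramifies only along vertical divisors.

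The sheaf $\V=g'_*\O(l(K_{W'/B'}+D'))$ is weakly positive \cite{Cam04,Fuj}. That is, if $M$ is an ample divisor on $B'$, then for every $a>0$ there is $k>0$ such that $S^{[ak]}\V\otimes\O(kM)$ is generically generated. After division by $\theta^{lak}$, its global sections give sections of $\O_{X'}(kM')$, where $M'$ is the pushforward of $g'^*M$. So $u^{ak}$ is a $\C(B')$-linear combination of sections of $\O_{X'}(kM')$.

If $u$ is not constant on $W_b$, there is a horizontal divisorial valuation $v$ with $v(u)<0$. It is trivial on $\C(B')$. As $M'$ is bounded above by a Cartier divisor, all sections $s$ of $\O_{X'}(kM')$ satisfy $v(s)\ge-Ck$, for a fixed $C$. Hence $a\,v(u)\ge-C$ for all $a$, which is absurd.
\end{proof}

Let now $\F\subset\T_X$ be any subobject, and $\N=\T_X/\F$. Let $\V$ be either $S^{[m]}\N^*$ or $\End\N$, and let $F\subset\V$ be a subobject. The Bott connection defines a second fundamental form
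\[\sigma_F:\F\to\Hom(F,\V/F),\]
which is a morphism in $\Cat$.

\begin{corollary}\label{second}
The image of $\sigma_F$ has weight zero.
\end{corollary}

\begin{proof}
Let $\G\subset\F$ be the smallest subobject such that $\F/\G$ has weight zero. Then $\G$ has no trivial quotient, hence no unitary flat one. By Lemma \ref{characters} and Proposition \ref{algebraic}, it is an algebraically integrable foliation.

Since $\det\N^*$ is generated by a closed form, $\V$ embeds in a tensor power of $\N^*\subset\G^\perp$, compatibly with the Bott connections. As $\det F$ is trivial, the Pl\"ucker vector of $F$ is a global section of a tensor power of $\G^\perp$. It is flat along $\G$ by Proposition \ref{bott}. So $\sigma_F$ factors through $\F/\G$.
\end{proof}

\subsection{Rigid transverse structures}

The next lemma is a transverse version of the local homogeneity of rigid geometric structures; compare \cite{Dum}.

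\begin{lemma}\label{rigid}
Suppose that $\N\ne0$ and $\sigma_F=0$. For general $x$, let $\mathfrak s\subset\mathfrak{gl}(\N_x)$ be the stabilizer of the subspace $F_x$. Then $\mathfrak s$ contains an endomorphism of rank one.
\end{lemma}

\begin{proof}
On a big open set, $F$ descends to the local leaf spaces of $\F$. Write $J^k$ for jets of order $k$ on these leaf spaces. The sheaves $J^k\N$, $J^k\V$ and $J^kF$ are iterated extensions of objects of $\Cat$, so they lie in $\Cat$. The Lie derivative defines a morphism
\[J^k\N\to J^{k-1}\Hom(F,\V/F).\]
Its kernel $\mathcal R^k\in\Cat$ is the sheaf of Killing jets of order $k$.

We first show that $\mathcal R^k\to\N$ is surjective. The $k$-jets of charts of the local leaf spaces form a principal bundle, all of whose associated vector bundles lie in $\Cat$. By Tannaka duality it has a reduction, near a general point $x$, in which the subobject $J^{k-1}F\subset J^{k-1}\V$ is constant. Take a local section of this reduction over a transversal $\Sigma$ through $x$. It yields a holomorphic family of germs $g_y:(\Sigma,x)\to(\Sigma,y)$, with $g_x=\mathrm{id}$ and $g_y^*F\equiv F$ modulo $\mathfrak m_x^k$. Differentiating at $y=x$ gives Killing jets with any prescribed value in $\N_x$.

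Suppose that $\mathfrak s$ has no element of rank one. Then it is of finite type, that is, its prolongations $\mathfrak s^{(k)}$ vanish for large $k$ \cite{GQS}. The kernel of $\mathcal R^{k+1}\to\mathcal R^k$ has fibre $\mathfrak s^{(k)}$. So these maps are eventually injective, and then eventually isomorphisms in $\Cat$. For large $k$, the inclusion $\mathcal R^k\cong\mathcal R^{k+1}\subset J^1\mathcal R^k$, together with the Bott connection, defines a holomorphic connection on $\mathcal R^k$ over a big open set. It is flat because $\mathcal R^{k+2}\to\mathcal R^{k+1}$ is surjective.

Its monodromy is finite, so $\mathcal R^k$ becomes trivial on a quasi-\'etale cover. So does its quotient $\N$, which has slope zero. Then $\N^*\subset\Omega$ gives a $1$-form on that cover, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Omega$ is pseudoeffective. Apply Theorem \ref{criterion}. The unitary flat sheaves it gives have finite monodromy. Taking determinants and using Lemma \ref{characters}, we see that $\lambda$ is torsion. So some $S^{[m]}\Omega$, with $m\ge1$, has a non-zero unitary flat subobject, which is trivial.

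Let $F\ne0$ be the largest subobject of weight zero of $S^{[m]}\Omega$. Let $\F$ be the kernel of the contraction $\T_X\to\Hom(F,S^{[m-1]}\Omega)$. Then $\N=\T_X/\F$ is non-zero, and $F\subset\V:=S^{[m]}\N^*$. By Corollary \ref{second}, the image of $\F\otimes F\to\V/F$ has weight zero. By maximality of $F$ it vanishes. Thus $\sigma_F=0$, and Lemma \ref{rigid} gives an element $\xi\otimes v\in\mathfrak s$ of rank one.

Let $\mathfrak s_0\subset\mathfrak s$ be the ideal of elements that kill $F_x$. It contains no element $\xi'\otimes v'$ of rank one. Indeed, such an element would satisfy $\xi'\cdot\partial_{v'}f=0$ for all $f\in F_x$, which contradicts the definition of $\F$.

Let $G'\subset G$ be the normal subgroup generated by a Levi subgroup. It is connected and has no non-trivial character. It acts trivially on $F_x$, so the $G'$-orbit of $\xi\otimes v$ lies in $\xi\otimes v+\mathfrak s_0$. If this orbit were not a point, it would be unbounded. Normalizing an unbounded sequence in it, we would obtain in the limit an element of rank one in $\mathfrak s_0$. So $G'$ fixes $\xi\otimes v$, and hence fixes $\xi$.

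The $G'$-invariants of $\Omega_x$ therefore define a non-zero subobject of weight zero of $\Omega$. This contradicts Lemma \ref{characters}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holonomy}]
Let $\N=\T_X/\F$ be a stable quotient in $\Cat$. Its holonomy group is connected, semisimple and irreducible. Its Lie algebra $\mathfrak h$ defines a subobject $F\subset\V:=\End\N$.

The fibres of $F$ are all conjugate, so $\sigma_F$ takes its values in the image of the adjoint map $\End\N\to\Hom(F,\V/F)$. These objects are polystable. By Corollary \ref{second}, the image of $\sigma_F$ is therefore trivial, and it lifts to the trivial part of $\End\N$. By Schur's lemma this part consists of homotheties, which the adjoint map kills. Hence $\sigma_F=0$.

By Lemma \ref{rigid}, the normalizer $\mathfrak h\oplus\C\cdot\mathrm{id}$ of $\mathfrak h$ contains an element of rank one, so it is of infinite type. The irreducible complex linear Lie algebras of infinite type are $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{csp}$ and $\mathfrak{sp}$ \cite{GQS}. So $\mathfrak h$ is $\mathfrak{sl}$ or $\mathfrak{sp}$.
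\end{proof}

\section{A threefold in Theorem \ref{main}}\label{sec:example}

Let $S$ be a K3 surface with a very ample line bundle $L$, and $R=\bigoplus_kH^0(S,L^k)$. Choose $f\in R_2$ with smooth zero locus, and put
\[X=\operatorname{Proj}R[y,z]/(yz-f),\qquad\deg y=\deg z=1.\]
This ring is Gorenstein with $a$-invariant zero, so $K_X\sim0$. The charts $\{y\ne0\}$ and $\{z\ne0\}$ are affine cones over $S$. Their vertices are the only singular points of $X$, and they are lc but not klt.

The smooth locus is the hypersurface $\{yz=f\}$ in the total space of $L\oplus L$. Its open subset $\{y\neq0\}$ is a $\C^*$-bundle over $S$, whose fundamental group is generated by a loop in a fibre. This loop is a meridian of $\{y=0\}$, so $X_{\rm reg}$ is simply connected. Reflexive $1$-forms are logarithmic by (b), so they inject in $H^1(X_{\rm reg},\C)=0$. By Theorem \ref{main}, $\Omega^{[1]}_X$ is not pseudoeffective.

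On the other hand, the action $(y,z)\mapsto(ty,t^{-1}z)$ gives a vector field on $X$. So $\T_X$ is pseudoeffective, and it is not polystable. Dually, $\O_X$ is a Jordan--H\"older factor of $\Omega^{[1]}_X$, so $\gr\Omega^{[1]}_X$ is pseudoeffective as well. The conclusion of Theorem \ref{main} thus depends on the extensions between the stable factors, and cannot be read off from the associated polystable sheaf.

\end{document}
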